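# Optimal pointwise approximation of fractional stochastic differential equations from arbitrary information on the noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how accurately stochastic differential equations driven by a $d$-dimensional fractional Brownian motion can be solved from $n$ bits of arbitrary information on the driving path, when the same bits must serve all equations of a given smoothness. For additive noise and $C^\alpha$ drift, the optimal order of the mean-square error at a single point is $\alpha+1/(2H)$ divided by the Hausdorff dimension of the graph of the noise. For general systems with $C^\gamma$ coefficients, $d\ge2$ and $H>1/4$, it is $((\gamma+1)H-1/2)\max\{1,2/(1+dH)\}$. Two cases appear. If $dH\ge1$, no encoding of the path improves on the order of Taylor-type methods. If $dH<1$, that order can be exceeded, and the optimum is attained by methods based on occupation measures and currents of the path.

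## 1. Introduction

Consider the equation
$$dX_t=a(X_t)\,dt+\sigma(X_t)\,dB_t,\qquad t\in[0,1],\qquad X_0=0\in\mathbb R^m,\tag{1}$$
where $B$ is a $d$-dimensional fractional Brownian motion with Hurst parameter $H$. For non-constant $\sigma$ we use geometric rough paths. This gives the Riemann–Stieltjes equation for $H>1/2$ and the Stratonovich equation for $H=1/2$.

A pathwise numerical method reduces $B$ to finitely many data and then computes an approximation to $X_1$ from these data and the coefficients. Lower error bounds usually fix the type of data in advance. For point values of Brownian motion they go back to Clark and Cameron [8]; see also [20]. Neuenkirch [21] showed that $n$ equidistant values of $B$ allow the order $H+1/2$, and no more, for non-degenerate scalar equations with $H>1/2$. The Lévy area is treated in [22] for point values and in [11] for Wiener integrals. For additive noise and $\alpha$-Hölder drift, the Euler scheme has order $\min\{\alpha H+1/2,1\}$, up to an arbitrarily small loss [4]. For $H=1/2$ and $\alpha<1$, no method based on point values is better [13].

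Higher order methods use nonlinear data, namely the iterated integrals that form the signature of the path [15, 18]. It is natural to ask whether other data would be better still, and where the absolute limit lies. Ferrucci, Perrée and Lyons [14] optimize storage within the family of signature encodings, for linear equations, and propose an information-theoretic study of optimal encodings of random paths. Functional quantization [10, 23] does admit arbitrary encodings, but it optimizes the distance to the path rather than the error of the solution.

Here we put no restriction on the data. For a class $\mathcal C$ of coefficients let
$$e_n(\mathcal C)=\inf_Q\ \sup_{(a,\sigma)\in\mathcal C}\big(\mathbf E|X_1-\mathbf E(X_1\mid Q)|^2\big)^{1/2},\tag{2}$$
where $Q$ runs through all measurable functions of $B$ with at most $2^n$ values. Any $n$ functionals of the path, stored to polynomial accuracy, give such a $Q$ with $O(n\log n)$ bits. They may be nonlinear and adaptively chosen. The only requirement is that $Q$ does not depend on the equation, since otherwise one would simply store $X_1$.

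For additive noise and drifts in the unit ball of $C^\alpha$ we prove
$$e_n=n^{-(\alpha+\frac1{2H})/D+o(1)},\qquad D=\min\{1/H,\ 1+d(1-H)\}.\tag{3}$$
The number $D$ is the Hausdorff dimension of the graph of $B$ [1]. For general systems with $d\ge2$ and coefficients in the unit ball of $C^\gamma$ we prove
$$e_n=n^{-((\gamma+1)H-\frac12)\max\{1,\,2/(1+dH)\}+o(1)}.\tag{4}$$

A Taylor expansion on $n$ subintervals has local errors $n^{-1-\alpha H}$ and $n^{-(\gamma+1)H}$, respectively. If these add up like independent variables, one obtains the *Taylor orders* $\alpha H+1/2$ and $(\gamma+1)H-1/2$. By (3) and (4), the Taylor order is optimal among all encodings if and only if $dH\ge1$. For scalar noise, as in [21], it is never optimal. To our knowledge both formulas are new even for Brownian motion.

Section 2 collects preliminaries and Section 3 states the results. The lower bounds are proved in Section 4. Section 5 constructs methods that attain them. Two technical proofs are given in the Appendix.

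## 2. Preliminaries

We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, $[\cdot]_\beta$ for the Hölder seminorm in time, $B_{s,t}=B_t-B_s$ and $\langle z\rangle=1+|z|$. The norm $\|f\|_{C^\alpha}$ is the maximum, over all components, of the sup-norms of the derivatives of order less than $\alpha$ and the $(\alpha+1-\lceil\alpha\rceil)$-Hölder constants of those of order $\lceil\alpha\rceil-1$. The $L^2$-Sobolev spaces are denoted by $\mathcal H^A$. The operator $S_\lambda$ is a smooth Fourier cut-off, equal to one on $|\xi|\le\lambda$ and to zero on $|\xi|\ge2\lambda$.

Throughout, $N$ is a large integer. For a random variable $Y$ we write $Y\prec c_N$ if $\|Y\|_p\le C_{p,\varepsilon}N^\varepsilon c_N$ for all $p<\infty$ and $\varepsilon>0$, uniformly in all indices, coefficients and starting points. This relation is preserved under maxima over $N^C$ variables. An event is *negligible* if its probability is $O(N^{-A})$ for every $A$. If $Y\prec c_N$, then $\{|Y|>N^\varepsilon c_N\}$ is negligible.

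### 2.1. Fractional Brownian motion

We use the representation
$$B_t=c_H\int_{\mathbb R}\big((t-u)_+^{H-1/2}-(-u)_+^{H-1/2}\big)\,dW_u.$$
Let $\mathcal F_t$ be generated by the increments of $W$ up to time $t$ and by the coin tosses of Section 5, which are independent of $W$. Put $\mathbf E_t=\mathbf E(\cdot\mid\mathcal F_t)$.

Let $\psi_1,\dots,\psi_q$ be linearly independent smooth functions on $(-\infty,2]$ that vanish on $(-\infty,0]$. For $j\ge0$, $l>0$ and any coordinate $i$,
$$B^i_t=B'_t+l^H\sum_{k=1}^q\psi_k\Big(\frac{t-j}{l}\Big)\Gamma_k,\qquad 0\le t\le j+2l.\tag{5}$$
Here $\Gamma$ is a non-degenerate centered Gaussian vector whose law does not depend on $j,l$. It is independent of $B'$, $\mathcal F_j$ and the other coordinates of $B$, taken together. Indeed, $\psi_k(t)=c_H\int_0^t(t-u)^{H-1/2}f_k(u)\,du$ with smooth $f_k$, and (5) follows by projecting $dW^i$ onto the rescaled functions $f_k1_{[0,2]}$.

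**Lemma 1.** *For $\xi_1,\dots,\xi_q\in\mathbb R^d$ and a deterministic function $w$ with $|w|\le1$,*
$$\Big\|\int_{0<t_1<\dots<t_q<h}w(t)\,e^{i\sum_j\xi_j\cdot B_{t_j}}\,dt\Big\|_p\le C_{p,q}\,h^q\prod_{j=1}^q\langle h^H\xi_j\rangle^{-1/(2H)}.$$

**Proof.** We may take $h=1$ and $p$ even. Expand the $p$-th moment and order the $k=pq$ times as $0=t_0<t_1<\dots<t_k$. The attached frequencies $\xi'_1,\dots,\xi'_k$ contain each $\xi_j$ exactly $p$ times, up to sign. Put $\eta_l=\xi'_l+\dots+\xi'_k$. Local nondeterminism [3] gives
$$\operatorname{Var}\sum_l\eta_l\cdot B_{t_{l-1},t_l}\ge c\sum_l|\eta_l|^2(t_l-t_{l-1})^{2H}.$$
So each ordering contributes at most $C\prod_l\langle\eta_l\rangle^{-1/H}$. Since $\langle\xi'_l\rangle\le\langle\eta_l\rangle\langle\eta_{l+1}\rangle$, this is at most $C\prod_j\langle\xi_j\rangle^{-p/(2H)}$. ∎

### 2.2. Stochastic differential equations driven by fractional Brownian motion

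We work under one of two assumptions.

- **(A1)** $H\in(0,1)$, $m=d\ge1$ and $\alpha>\max\{0,1-1/(2H)\}$. The class $\mathcal A_\alpha$ consists of the equations with $\sigma$ the identity and $\|a\|_{C^\alpha}\le1$.
- **(A2)** $H\in(1/4,1)$, $d\ge2$, $m\ge d+2$ and $\gamma>1+1/H$. The class $\mathcal M_\gamma$ consists of the equations with $\|V\|_{C^\gamma}\le1$, where $V=(a,\sigma)$.

The flow of (1) is denoted by $\Phi_{s,t}$.

Assume (A1) and put $\bar\alpha=\alpha+1/(2H)>1$. By [16, Theorem 1.4], see also [17], equation (1) has a path-by-path unique solution. Moreover, for $1-1/(2H)<\beta<\min\{\alpha,1\}$, solutions with drifts in a bounded subset of $C^\alpha$ satisfy $\|X^a_1-X_1^{\tilde a}\|_2\le C\|a-\tilde a\|_{B^{\beta-1}_{\infty,\infty}}$. Taking $\beta$ close to $1-1/(2H)$ gives
$$\|X_1^a-X_1^{S_\Lambda a}\|_2\le C_\varepsilon\Lambda^{-\bar\alpha+\varepsilon},\qquad\Lambda\ge1.\tag{6}$$
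The next lemma is proved in the Appendix by the method of [6, 17].

**Lemma 2.** *Let $\max\{0,1-1/(2H)\}<\alpha_0<1$. Let the noise be additive and let $a$ be smooth, with bounded derivatives and $\|a\|_{C^{\alpha_0}}\le C$. Then for every $\mathcal F_s$-measurable $y$,*
$$\|\nabla\Phi_{s,1}(y)\|_p\le C_p,\qquad\|\nabla^2\Phi_{s,1}(y)\|_p\le C_p\|\nabla a\|_{C^{\alpha_0}}.$$

Under (A2) we use the following facts on the canonical rough path over $x_t=(t,B_t)$; see [9] and [15, Chapters 10, 11, 15].

- **(R1)** It is the limit, with all moments, of the lifts of piecewise linear interpolations. Its homogeneous Hölder norms of order less than $H$ have Gaussian tails. Each signature coordinate lies in a finite sum of Wiener chaoses. The integral of a one-form along a rough path of this regularity is continuous in the path. It is bounded by the $C^4$-norm of the form, on a ball containing the path, times a polynomial in the norm of the path.
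- **(R2)** The step-$\lceil\gamma\rceil$ Euler approximation of $\Phi_{s,t}(y)$ has error at most $C\|x\|_{p\text{-var};[s,t]}^{\gamma+1}$, for $1/H<p<\gamma$.
- **(R3)** If $V\in C^\gamma$ with $\gamma>p+k-1$ and the driver has $p$-variation at most one, then the first $k$ derivatives of the flow are bounded in terms of $\|V\|_{C^\gamma}$. This covers derivatives in parameters, which may be treated as state variables.

For suitable $p$ close to $1/H$, the number of intervals of $p$-variation at most one needed to cover $[0,1]$ has all exponential moments. This is due to [5], and follows from Fernique's theorem if $H>1/2$. Hence (R3) and the chain rule give
$$\sup_{s\le t,\ y}\big(|\nabla\Phi_{s,t}(y)|+|\nabla^2\Phi_{s,t}(y)|\big)\prec1.\tag{7}$$

## 3. The minimal errors

Put
$$\nu_a=1-(1-H)(1-dH)_+,\qquad\nu_b=1-\tfrac12(1-dH)_+ .$$

**Theorem 1.** *Under (A1),*
$$\lim_{n\to\infty}\frac{-\log e_n(\mathcal A_\alpha)}{\log n}=\frac{\alpha H+1/2}{\nu_a}.$$

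**Theorem 2.** *Under (A2),*
$$\lim_{n\to\infty}\frac{-\log e_n(\mathcal M_\gamma)}{\log n}=\frac{(\gamma+1)H-1/2}{\nu_b}.$$
*If $dH\ge1$, this order is attained by storing step-$\lceil\gamma\rceil$ signatures on a randomly refined grid.*

Since $\nu_a=HD$, these are (3) and (4). The proofs of the upper bounds apply to balls of any radius. For the scalar equations of [21] we obtain the following.

**Corollary 1.** *Let $d=m=1$, $H>1/2$ and $\alpha\ge2$. For the class given by $\|a\|_{C^\alpha},\|\sigma\|_{C^\alpha}\le1$ and $\sigma\ge1/2$,*
$$e_n=n^{-(\alpha+\frac1{2H})/(2-H)+o(1)}.$$

**Proof.** The class contains $\mathcal A_\alpha$. Conversely, let $\vartheta(z)=\int_0^z1/\sigma$ be the Lamperti transformation, as in [21]. Then $\vartheta(X)$ solves the additive equation with drift $(a/\sigma)\circ\vartheta^{-1}$. These drifts are bounded in $C^\alpha$, and $\vartheta^{-1}$ is 1-Lipschitz. ∎

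### 3.1. Remarks

(i) For one-dimensional Brownian motion and $\alpha\in(0,1)$, the optimal order is $2(1+\alpha)/3$, whereas point values allow only $(1+\alpha)/2$ [13]. For $d\ge2$, the order $(1+\alpha)/2$ cannot be improved by any information.

(ii) The exponent in (3) has a simple interpretation. A component of the drift at frequency $\Lambda$ changes $X_1$ by about $\Lambda^{-\bar\alpha}$. To predict this change for all drifts, one must know the occupation measure of the graph of $B$ at resolution $1/\Lambda$. The graph meets about $\Lambda^D$ boxes of that size. If $dH<1$, the path returns to each box many times, and a time-stepping method pays for every visit separately.

(iii) We count information, not arithmetic operations. We do not claim that the functionals stored in Section 5 can be sampled cheaply, and we do not determine the factor $n^{o(1)}$. For $m<d+2$ only the upper bound of Theorem 2 is proved. General systems with $d=1$ are not classified here.

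## 4. Proof of the lower error bounds

### 4.1. A martingale decomposition

We work on the long time interval $[0,N]$ and study the random function
$$Z(\zeta)=\chi(\zeta)\int_0^Ne^{i\zeta\cdot P_t}\,dY_t$$
in three situations:

- **(a)** $P_t=(B_t,N^{H-1}t)$ and $dY_t=dt$.
- **(b)** $P_t=\big(B_t,\int_0^t\arctan(N^{-H}B^2_u)\,dB^1_u\big)$ and $dY_t=dB^2_t$.
- **(c)** $P_t=B_t$ and $dY_t=R_t\,dB^i_t$, where $R_t$ is a fixed signature coordinate, possibly $1$, of $(u/N,B_u/N^H)$ over $[0,t]$.

Superscripts on $B$ denote coordinates, and $H>1/4$ in (b) and (c). The function $\chi$ is fixed, smooth and compactly supported. In (a) and (b) we write $\zeta=(\xi,\tau)\in\mathbb R^d\times\mathbb R$. There we require $\operatorname{supp}\chi\subset\{|\xi_1|>2|\tau|\}$ and $\chi(\zeta_0)=1$, where $\zeta_0=(\mathbf e_1,0)$. In (c) we require $0\notin\operatorname{supp}\chi$. Case (c) is needed only in Section 5.

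Call a family of random functions *regular* if, for all $A$ and $p$, their $\mathcal H^A$-norms are bounded in $L^p$, uniformly in $N$ and all indices.

**Proposition 1.** *We have*
$$Z=G_0+\sum_{j=0}^{N-1}e^{i\zeta\cdot P_j}g_j,\tag{8}$$
*where $G_0$ and the $g_j$ are regular, $G_0$ is $\mathcal F_0$-measurable, $g_j$ is $\mathcal F_{j+1}$-measurable and $\mathbf E_jg_j=0$.*

**Proof.** In case (c), a partition of unity and symmetry let us assume $\operatorname{supp}\chi\subset\{\xi_1\ne0\}$, with $\zeta=\xi$.

Let $Z_k$ be the contribution of $[k,k+1]$ to $Z$. By Chen's relation it is a finite sum of terms $e^{i\zeta\cdot P_k}R'\,T(\zeta)$. The factor $R'$ equals $1$ in (a) and (b), and is a signature coordinate of the rescaled path over $[0,k]$ in (c). The factor $T$ is $\chi$ times an integral over $[k,k+1]$, and involves $B^1$ only through its increments on that interval. By (R1), $R'$ has bounded moments and $T$ is regular. In (a) this is immediate.

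Let $l=k-j\ge1$. Apply (5) to $B^1$ with one non-decreasing function $\psi$ that equals $1$ on $[1,2]$. Let $\mathcal G\supset\mathcal F_j$ be generated by $\mathcal F_j$ and the Wiener integrals orthogonal to $\Gamma$. Then $T$ is $\mathcal G$-measurable, and
$$\zeta\cdot(P_k-P_j)=\zeta\cdot P'+l^H(\xi_1+\tau b)\Gamma$$
with $\mathcal G$-measurable $P'$ and $b$, where $\|P'\|_p\le C_pl$. In (a) and (c) the term $\tau b$ is absent. In (b),
$$b=\int_0^1\arctan(N^{-H}B^2_{j+lu})\,\psi'(u)\,du,\qquad|b|<2.$$
Hence $|\xi_1+\tau b|\ge c>0$ on $\operatorname{supp}\chi$.

The factor $R'$ is a polynomial in $\Gamma$ of bounded degree, whose coefficients are $\mathcal G$-measurable and have bounded moments. Integrating out $\Gamma$ therefore shows that the $\mathcal H^A$-norm of $e^{-i\zeta\cdot P_j}\mathbf E_jZ_k$ is bounded in $L^p$ by $Cl^Ce^{-cl^{2H}}$.

Summing over $k$, we find that $G_j=e^{-i\zeta\cdot P_j}\mathbf E_j\sum_{k\ge j}Z_k$ is regular. So is
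$$g_j:=e^{-i\zeta\cdot P_j}(\mathbf E_{j+1}-\mathbf E_j)Z=e^{-i\zeta\cdot P_j}Z_j+e^{i\zeta\cdot(P_{j+1}-P_j)}G_{j+1}-G_j.\qquad∎$$

### 4.2. The information contained in $Z$

Let $\nu=\nu_a$ in case (a) and $\nu=\nu_b$ in case (b).

**Lemma 3.** *The maximal number of indices $j\le N$ for which $P_j$ lies in one unit cube is $\prec N^{1-\nu}$.*

**Proof.** In case (b) let $\mathcal E_k=\{\sup_{0\le t\le k}|B_t^2|\le N^H\log N\}$. In case (a) let $\mathcal E_k=\Omega$. The complement of $\mathcal E_N$ is negligible. We claim that every $\mathcal F_j$-measurable cube $\mathcal Q$ of side two satisfies
$$\sum_{j<k\le N}\mathbf P(P_k\in\mathcal Q,\ \mathcal E_k\mid\mathcal F_j)\le CN^{1-\nu}\log^4N.\tag{9}$$

Put $l=k-j$ and use (5) with the above $\psi$ in every coordinate. This gives a vector $\Gamma\in\mathbb R^d$, and the constraint on $B_k$ confines $\Gamma$ to a set of probability at most $Cl^{-dH}$. In case (a) at most $CN^{1-H}$ values of $l$ contribute, and (9) follows.

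In case (b) fix $0\ne\varphi\in C_c^\infty(0,1)$. In (5), add the function $\varphi$ for $B^1$, with coefficient $\Gamma'$, and the function $\varphi'$ for $B^2$, with coefficient $\Gamma''$. Neither affects $B_k$. The last coordinate of $P_k$ is affine in $\Gamma'$, with slope
$$b=l^H\int_0^1\arctan(N^{-H}B^2_{j+lu})\,\varphi'(u)\,du.$$
Integration over $\Gamma'$ thus yields a factor $C\min\{1,|b|^{-1}\}$. The values of $\Gamma''$ for which $\mathcal E_k$ holds form an interval. On it, $\partial b/\partial\Gamma''\ge c\,l^{2H}N^{-H}\log^{-2}N$ and $|b|\le CN$. Integrating over $\Gamma''$ and then over $\Gamma$ bounds the $k$-th term of (9) by
$$C\,l^{-dH}\min\{1,N^Hl^{-2H}\}\log^3N.$$
Since $(d+2)H>1$, splitting the sum at $l=\sqrt N$ proves (9).

Now count the indices $k\ge i$ for which $\mathcal E_k$ holds and $P_k\in P_i+[-1,1]^{d+1}$. Expand the $p$-th power of this count, order the indices and apply (9) successively. The count is thus $\prec N^{1-\nu}$, and so is its maximum over $i$. For a given unit cube, take $i$ to be the first visit. ∎

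**Proposition 2.** *Fix $\varepsilon\in(0,\nu)$ and consider case (a) or (b). Let $N$ be large, and let $Q$ take at most $2^n$ values, where $n\le N^{\nu-\varepsilon}$. Then there are $\zeta\in\operatorname{supp}\chi$ and $\phi\in\{0,\pi/2\}$ such that*
$$\Sigma=\operatorname{Re}\Big(e^{i\phi}\int_0^Ne^{i\zeta\cdot P_t}\,dY_t\Big)\qquad\text{satisfies}\qquad\|\Sigma-\mathbf E(\Sigma\mid Q)\|_2\ge c\sqrt N.$$

**Proof.** Let $\|\cdot\|$ and $(\cdot,\cdot)$ be the norm and the real inner product of $L^2(\mathbb R^{d+1};\mathbb C)$. It suffices to show that $\mathbf E\|Z\|^2\ge cN$ and that $v:=\mathbf E\|\mathbf E(Z\mid Q)\|^2=o(N)$.

(i) For $|\omega|$ below a fixed small constant and $N$ large,
$$k(\omega):=\mathbf E\Big|\int_0^Ne^{iB^1_t+i\omega t}dt\Big|^2=2\int_0^N(N-t)e^{-t^{2H}/2}\cos(\omega t)\,dt\ge cN.$$
In case (a), $\mathbf E|Z(\zeta_0)|^2=k(0)$. In case (b), $Z(\zeta_0)=\int_0^Ne^{iB^1}dB^2$. Given $B^1$, its piecewise linear approximations are Wiener integrals of step functions that converge uniformly to $e^{iB^1}$. The spectral representation of $B^2$ and Fatou's lemma give
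$$\mathbf E|Z(\zeta_0)|^2\ge c\int|\omega|^{1-2H}k(\omega)\,d\omega\ge cN.$$
In both cases, therefore, $\sum_j\mathbf E|g_j(\zeta_0)|^2\ge cN$. By regularity, $\|g_j(\zeta)-g_j(\zeta_0)\|_2\le C|\zeta-\zeta_0|$. So the same lower bound holds on a fixed neighbourhood of $\zeta_0$. The terms of (8) are orthogonal, and hence $\mathbf E\|Z\|^2\ge cN$.

(ii) For deterministic $f\in L^2$, with Fourier transform $\hat f$, put $\Delta_j=(e^{i\zeta\cdot P_j}g_j,f)$. By Plancherel's theorem and the Cauchy–Schwarz inequality,
$$\Delta_j^2\le C\|g_j\|^2_{\mathcal H^{d+1}}\int\langle z-P_j\rangle^{-2d-2}|\hat f(z)|^2\,dz.$$
Consequently $\sum_j(\Delta_j^2+\mathbf E_j\Delta_j^2)\le\Theta\|f\|^2$, where
$$\Theta=C\max_j\big(\|g_j\|^2_{\mathcal H^{d+1}}+\mathbf E_j\|g_j\|^2_{\mathcal H^{d+1}}\big)\cdot\sup_z\sum_j\langle z-P_j\rangle^{-2d-2}.$$
The variable $\Theta$ does not depend on $f$, and $\Theta\prec N^{1-\nu}$ by Lemma 3. As in [2], the inequality $e^{u-u^2/2}\le1+u+u^2/2$ gives $\mathbf E_j\exp(\Delta_j-\frac12\Delta_j^2-\frac12\mathbf E_j\Delta_j^2)\le1$. Hence
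$$\mathbf E\exp\big((Z-G_0,f)-\tfrac12\Theta\|f\|^2\big)\le1.\tag{10}$$

Let $f_q=\mathbf E(Z\mid Q=q)$ and $L=N^{1-\nu+\varepsilon/2}$. Apply (10) to each $f_q/L$, sum over $q$ and use Jensen's inequality. This gives
$$\mathbf E(Z-G_0,f_Q)\le Ln\log2+\frac1{2L}\,\mathbf E\big[\Theta\|f_Q\|^2\big].$$
The event $\{\Theta>L\}$ is negligible and $\|f_Q\|\prec N$. So the last term is at most $v/2+C$. The left side is at least $v-C\sqrt v$. It follows that $v\le C(Ln+1)=o(N)$. ∎

### 4.3. Proof of the lower bounds in Theorems 1 and 2

Given $n$ and $Q$, put $N=\lceil n^{1/(\nu-\varepsilon)}\rceil$ and $\Lambda=N^H$. Apply Proposition 2 to the fractional Brownian motion $(\Lambda B_{t/N})$, obtaining $\xi,\tau,\phi$ and $\Sigma$. Below, $c_0,c_1>0$ are small constants that do not depend on $n$ or $Q$.

*Theorem 1.* Let $b=\tau\xi/|\xi|^2$, so that $|b|<1/2$ and $\xi\cdot b=\tau$. The constant drift $b$ and the drift
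$$a(z)=b+c_0\Lambda^{-\alpha}\cos(\Lambda\xi\cdot z+\phi)\,\mathbf e_1$$
both belong to $\mathcal A_\alpha$. Their solutions are $B_t+bt$ and $B_t+bt+\Lambda^{-1}u_t\mathbf e_1$, where
$$du_t=\operatorname{Re}\big(e^{i\xi_1u_t}\,d\Upsilon_t\big),\qquad\Upsilon_t=c_0\Lambda^{1-\alpha}\int_0^te^{i\Lambda\xi\cdot(B_s+bs)+i\phi}\,ds.$$
Note that $\operatorname{Re}\Upsilon_1=c_0\Lambda^{1-\bar\alpha}N^{-1/2}\Sigma$.

By Lemma 1 and Kolmogorov's criterion, $\|[\Upsilon]_\beta\|_p\le C_p\Lambda^{1-\bar\alpha}N^{\beta'-1/2}$ for $1/2<\beta<\beta'<1$. When $[\Upsilon]_\beta$ is below a small constant, Young's inequality gives $[u]_\beta\le2[\Upsilon]_\beta$ and then $|u_1-\operatorname{Re}\Upsilon_1|\le C[\Upsilon]_\beta^2$. Choose $\beta'$ close to $1/2$. As $\bar\alpha>1$, the exceptional event is negligible. Since also $|u_1|,|\Upsilon_1|\le\Lambda$, we get $\|u_1-\operatorname{Re}\Upsilon_1\|_2=o(\Lambda^{1-\bar\alpha})$. Thus one of the two equations has error at least
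$$\tfrac12\Lambda^{-1}\|u_1-\mathbf E(u_1\mid Q)\|_2\ge c\Lambda^{-\bar\alpha}=cN^{-\alpha H-1/2}.$$

*Theorem 2.* Consider the system for $(X',X'',X''')\in\mathbb R^d\times\mathbb R\times\mathbb R$ given by
$$dX'=dB,\qquad dX''=c_1\arctan(X'\cdot\mathbf e_2)\,dB^1,$$
$$dX'''=c_0\Lambda^{-\gamma}\cos\big(\Lambda(\xi\cdot X'+\tau X''/c_1)+\phi\big)\,dB^2,$$
with any further coordinates equal to zero. It belongs to $\mathcal M_\gamma$ if first $c_1$ and then $c_0$ is chosen small. By scaling, $X_1'''=c_0\Lambda^{-\gamma-1}\Sigma$. So the error is at least $cN^{1/2-(\gamma+1)H}$.

In both cases, letting $\varepsilon\to0$ gives the lower bound. ∎

## 5. Methods of optimal order

### 5.1. Randomized methods

Our methods compute a message from $B$ and independent coin tosses. A decoder, which knows the coefficients, turns the message into an approximation of $X_1$. The coin tosses can be removed.

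**Lemma 4.** *Let $\kappa,\mu>0$. Suppose that a randomized method has message length $\prec N^\kappa$ and root mean-square error at most $N^{-\mu+o(1)}$, uniformly on $\mathcal A_\alpha$ or $\mathcal M_\gamma$. Then $e_n\le n^{-\mu/\kappa+o(1)}$ for that class.*

**Proof.** Replace messages longer than $N^{\kappa+\varepsilon}$ by an empty message, decoded as $0$. This happens on a negligible event.

The set of solutions $X_1$ is totally bounded in $L^2$. Indeed, their moments are bounded and the class is compact for locally uniform convergence. Along convergent sequences of coefficients, $X_1$ converges almost surely. This follows from path-by-path uniqueness under (A1), and from continuity of the solution map under (A2).

Take a finite $N^{-\mu}$-net. By the theorem of Dvoretzky, Wald and Wolfowitz [12], a randomized choice among finitely many actions on an atomless probability space can be replaced by a non-randomized one, without changing finitely many prescribed expected losses. Apply this to the squared errors for the equations in the net. ∎

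All stored real numbers will be $\prec N^C$, and each step of a decoder will be a polynomial in them with coefficients $O(N^C)$. Rounding to multiples of $N^{-A}$, with $A$ large, therefore costs $\prec1$ bits per number and changes a step by an arbitrarily high power of $1/N$. We do not mention it again.

Let $t_j=j/N$. Write $\mathbf E'_j$ for the conditional expectation given $W$ and the tosses of steps $0,\dots,j-1$.

**Lemma 5.** *Let $\varrho,L\in[N^{-C},N^C]$. Assume that $\nabla\Phi_{t,1}(y)\prec1$ and $\nabla^2\Phi_{t,1}(y)\prec L$ for $\mathcal F_t$-measurable $y$. Let $y_0=0$, and let $y_{j+1}=\Phi_{t_j,t_{j+1}}(y_j)+\eta_j$ depend only on $B|_{[0,t_{j+1}]}$ and the tosses of steps $0,\dots,j$. If*
$$\eta_j\prec N^C,\qquad\mathbf E'_j\eta_j\prec\varrho/N,\qquad\mathbf E_j'|\eta_j|^2\prec\varrho^2/N,\tag{11}$$
*then $\|y_N-\Phi_{0,1}(0)\|_2\le N^{o(1)}(\varrho+L\varrho^2)$.*

**Proof.** The error equals $\sum_jD_j$, where $D_j=\Phi_{t_{j+1},1}(y_{j+1})-\Phi_{t_{j+1},1}(y_{j+1}-\eta_j)$. Taylor's formula with integral remainder gives
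$$|D_j|\le M_j|\eta_j|,\qquad|D_j-\nabla\Phi_{t_{j+1},1}(y_{j+1}-\eta_j)\eta_j|\le M_j'|\eta_j|^2,$$
with $M_j\prec1$ and $M_j'\prec L$. The gradient here can be taken out of $\mathbf E'_j$. Discard the negligible events $\{M_j>N^\varepsilon\}$ and $\{M'_j>N^\varepsilon L\}$. Then $\mathbf E|D_j|^2\le N^{o(1)}\varrho^2/N$ and $\mathbf E_j'D_j\prec(\varrho+L\varrho^2)/N$. The claim follows because the variables $D_j-\mathbf E'_jD_j$ are orthogonal. ∎

### 5.2. Proof of the upper bound in Theorem 1

We store a random selection of Fourier coefficients of iterated occupation measures, concentrated on a hyperbolic cross. The first-order term is the averaged field, which was used for time stepping in [7].

Put $A_0=\frac12(d-1/H)_+$ and fix $\theta>0$ with $\theta(1+A_0)<1-H$. Let $U\in[N^\theta,2N^\theta)$ be a power of two, and set
$$h=1/N,\qquad\Lambda=Uh^{-H},\qquad r=h^H\log N.$$
Then $h\Lambda U^{A_0}\le CN^{-c}$ for some $c>0$. By (6) we may replace $a$ by $S_\Lambda a$ at the price $\Lambda^{-\bar\alpha+o(1)}$. By Lemma 2, the new flow satisfies the assumptions of Lemma 5 with $L=\Lambda$.

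(i) *Expansion of one step.* Fix $j$, let $w_t=B_{t_j,t_j+t}$, and define the operator $\mathcal D_t=(S_\Lambda a)(\cdot+w_t)\cdot\nabla$. Iterate the fundamental theorem of calculus and use $\|\nabla^lS_\Lambda a\|_\infty\le C_l\Lambda^l$. This gives
$$\Phi_{t_j,t_{j+1}}(y)=y+w_h+\sum_{q=1}^M\int_{0<s_1<\dots<s_q<h}(\mathcal D_{s_1}\cdots\mathcal D_{s_q}\mathrm{id})(y)\,ds+O\big(h(h\Lambda)^M\big).\tag{12}$$
Fix $M$ so large that the remainder is $O(h\Lambda^{-\bar\alpha})$.

Write $S_\Lambda a=\sum_ua^{(u)}$ over $u=1,2,4,\dots,U$, with $a^{(1)}=S_{h^{-H}}a$ and $a^{(u)}=(S_{uh^{-H}}-S_{uh^{-H}/2})a$ for $u>1$. Then
$$\|\nabla^la^{(u)}\|_\infty\le C_l\,b_u(uh^{-H})^l,\qquad b_1=1,\qquad b_u=(uh^{-H})^{-\alpha}\ \ (u>1).$$
Each component of the $q$-th integrand in (12) is a sum of $O(\log^qN)$ products $\prod_{l=1}^qf_l(y+w_{s_l})$. Here $f_l$ is a derivative of order $o_l$ of a component of some $a^{(u_l)}$, and $\sum_lo_l=q-1$.

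Fix $\psi\in C_c^\infty((-\pi,\pi)^d)$ equal to one on the unit ball, and put $F_l(z)=\psi(z)f_l(y+rz)$. For every $A\ge0$,
$$\|F_l\|_{\mathcal H^A}\le C_A\,b_{u_l}\Lambda^{o_l}(u_l\log N)^A.\tag{13}$$
Outside a negligible event, $|w_t|\le r$ on $[0,h]$. Expanding each $F_l$ in a Fourier series then turns the integral of the product into
$$\sum_{\mathbf k\in(\mathbb Z^d)^q}I(\mathbf k)\prod_l\hat F_l(k_l),\qquad I(\mathbf k)=\int_{0<s_1<\dots<s_q<h}e^{i\sum_lk_l\cdot w_{s_l}/r}\,ds.$$
By (13) and $U\le N^{1-H}$, the terms with some $|k_l|>N$ contribute $O(N^{-A})$ for every $A$, and we drop them. The sum in (12) becomes a finite sum $\sum_{\mathbf k}c(\mathbf k,y)I(\mathbf k)$ over indices of length $q\le M$. The numbers $I(\mathbf k)$ depend neither on $a$ nor on $y$.

(ii) *The method.* Put $\Pi(\mathbf k)=\prod_l\langle k_l\rangle$ and $p(\mathbf k)=\min\{1,(U/\Pi(\mathbf k))^d\}$. In step $j$, select each $\mathbf k$ independently with probability $p(\mathbf k)$. Store $w_h$ and the selected pairs $(\mathbf k,I(\mathbf k))$. The decoder sets
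$$y_{j+1}=y_j+w_h+\operatorname{Re}\sum_{\mathbf k\text{ selected}}\frac{c(\mathbf k,y_j)I(\mathbf k)}{p(\mathbf k)}.$$
Since $\sum_{\mathbf k}p(\mathbf k)\le CU^d\log^MN$, the message length is $\prec N^{1+d\theta}$.

(iii) *The error.* By (i), the first two conditions in (11) hold with $\varrho=\Lambda^{-\bar\alpha}$. It remains to bound the conditional standard deviation, and we may do so for each product separately. Only indices with $\Pi(\mathbf k)>U$ contribute. For these, Lemma 1 gives
$$|I(\mathbf k)|^2/p(\mathbf k)\prec h^{2q}U^{-1/H}(\Pi(\mathbf k)/U)^{2A}\qquad\text{for every }A\ge A_0,$$
simultaneously for all $\mathbf k$. By Parseval's identity and (13), the standard deviation is
$$\prec h(h\Lambda)^{q-1}U^{-1/(2H)}\Big(\frac{u_1\cdots u_q}{U}\Big)^{A}\prod_lb_{u_l}.\tag{14}$$
If all $u_l=1$, a large $A$ makes (14) smaller than any given power of $1/N$. Otherwise $\prod_lb_{u_l}\le h^{\alpha H}(u_1\cdots u_q)^{-\alpha}$. Taking $A=\alpha+A_0$, we bound (14) by
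$$h^{1+\alpha H}U^{-\bar\alpha}(h\Lambda U^{A_0})^{q-1}\le Ch^{1/2}\Lambda^{-\bar\alpha}.$$
This proves (11).

As $\bar\alpha>1$, we have $L\varrho^2\le\varrho$. Lemma 5 therefore gives the error $N^{-\bar\alpha(H+\theta)+o(1)}$. By Lemma 4, the order $\bar\alpha(H+\theta)/(1+d\theta)$ is attainable. Let $\theta\to0$ if $dH\ge1$. Let $\theta\to1-H$ if $dH<1$, which is allowed because then $A_0=0$. In both cases the order tends to $\bar\alpha/D$. ∎

### 5.3. Proof of the upper bound in Theorem 2

A one-step method has *type* $(\kappa,\mu)$ if it does the following on every interval $[s,s+h]\subset[0,1]$, with $\prec$ referring to $N=1/h$. It stores $\prec h^{-\kappa}$ bits, which depend only on the increments of $B$ on the interval. From these it approximates $\Phi_{s,s+h}(y)$ with error $\prec h^\mu$, for all $V$ in the class and all $\mathcal F_s$-measurable $y$.

The local errors need not be centered. We center them by the debiasing device of Rhee and Glynn [24].

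**Lemma 6.** *If there is a method of type $(\kappa,\mu)$ with $2\mu\ge3+\kappa$, then*
$$e_n(\mathcal M_\gamma)\le n^{-(\mu-1/2)/(1+\kappa)+o(1)}.$$

**Proof.** Let $h=1/N$, and let $\Psi_i$ be the result of $2^i$ equal steps on $[t_j,t_{j+1}]$, started from $y_j$. By (7),
$$\Psi_i-\Phi_{t_j,t_{j+1}}(y_j)\prec h^\mu2^{i(1-\mu)}.$$
Put $p_i=2^{-i(1+\kappa)}$ and let $i_*$ be maximal with $Np_{i_*}\ge1$. In step $j$, select each level $i\in\{1,\dots,i_*\}$ independently with probability $p_i$. Store the data needed for
$$y_{j+1}=\Psi_0+\sum_{i\text{ selected}}(\Psi_i-\Psi_{i-1})/p_i.$$
Level $i$ is selected $\prec Np_i$ times, and each selection costs $\prec N^\kappa/p_i$ bits. So the message length is $\prec N^{1+\kappa}$.

Since $2\mu\ge3+\kappa$, the conditional bias is $\prec h^\mu2^{i_*(1-\mu)}\le Ch^{\mu+1/2}$. The conditional variance is $\prec h^{2\mu}\sum_{i\le i_*}2^{i(3+\kappa-2\mu)}\prec h^{2\mu}$. Apply Lemma 5 with $\varrho=h^{\mu-1/2}$ and $L=1$, and then Lemma 4. ∎

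By (R2), the Euler method has type $(0,(\gamma+1)H)$, and $(\gamma+1)H>1+2H>3/2$. This proves Theorem 2 for $dH\ge1$.

From now on let $dH<1$, so that $1/4<H<1/2$. We need a version, with signature weights, of an estimate of Matsuda and Perkowski [19, Proposition 3.5].

**Lemma 7.** *Let $F$ be an $\mathcal F_0$-measurable smooth function with bounded derivatives, such that $|F|\le1$ and $|\nabla F|\le u$ for a number $u\ge1$. Let $R_t$ be a signature coordinate of $x$ over $[0,t]$. Then*
$$\Big\|\int_0^1F(B_t)R_t\,dx_t\Big\|_p\le C_p\,u^{1/(2H)-1}.$$

**Proof.** The $dt$-component and the contribution of $S_1F$ are $O(1)$, by (R1). For $T=2,4,8,\dots$ put $F_T=(S_{T^H}-S_{(T/2)^H})F$. Then $\|F_T\|_\infty\le C\min\{1,uT^{-H}\}$.

The functions $\tilde F=F_T(T^{-H}\cdot)$ have their spectra in a fixed annulus. Choose $\chi=1$ near this annulus. After rescaling to $[0,T]$, the contribution of $F_T$ is a constant multiple of $T^{-H}\int\tilde F(z)\hat Z(z)\,dz$, with $Z$ as in case (c) and $N=T$. By (8), the last integral equals
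$$\int\tilde F\hat G_0+\sum_{j<T}\int\tilde F(z)\hat g_j(z-B_j)\,dz.$$
The summands are martingale differences, bounded by $C\|F_T\|_\infty\|g_j\|_{\mathcal H^d}$. By Burkholder's inequality, $F_T$ contributes at most $C_pT^{1/2-H}\min\{1,uT^{-H}\}$. Summing over $T$ proves the claim, because $1/4<H<1/2$. ∎

Fix a small $\delta>0$. Let $\Omega_0$ be the event that the homogeneous $(H-\delta/4)$-Hölder norm of the lift of $B$ on $[0,1]$ is at most $h^{-\delta/8}$. Its complement is negligible.

Let $I=[s,s+\ell]$ with $\ell\le h$, and put $r=\ell^{H-\delta}$. Consider smooth coefficients $V^0=(a^0,\sigma^0)$ and $F$ with
$$\|V^0\|_\infty\le C,\qquad\|\nabla^{k+1}V^0\|_\infty\le C_kr^{-k},\qquad\|\nabla^kF\|_\infty\le C_kr^{-2k},\qquad k\ge0.\tag{15}$$
Let $X^0$ solve the equation with coefficients $V^0$ and $X^0_s=y$. Let $J$ be its Jacobian, and put
$$\mathcal L_I(F)=\int_IJ_t^{-1}F(X_t^0)\,dx_t.$$
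The following expansion is proved in the Appendix.

**Lemma 8.** *For every $A$ and all small $h$, on $\Omega_0$,*
$$\mathcal L_I(F)=\sum_R\int_IF_R(B_{s,t}/r)\,R_t\,dx_t+O(\ell^A).\tag{16}$$
*The sum runs over the signature coordinates of $((u-s)/\ell,B_{s,u}/\ell^H)$ over $[s,t]$, up to a level depending on $A$ and $\delta$. The functions $F_R$ are determined by $V^0,F,y,\ell$ and satisfy $\|\nabla^kF_R\|_\infty\le C_kr^{-k}$. Moreover, $J$ and $J^{-1}$ are bounded on $I$. The values $X^0_{s+\ell}-y$ and $J_{s+\ell}$ are linear combinations of the $R_{s+\ell}$ with bounded coefficients, up to $O(\ell^A)$.*

Apply Lemma 7, rescaled to $I$, to the terms of (16), with $u=C\ell^H/r^2\le C\ell^{-H}$. For $\mathcal F_s$-measurable $y$ this gives
$$\|1_{\Omega_0}\mathcal L_I(F)\|_p\le C_p\,\ell^{2H-1/2}.\tag{17}$$

**Proposition 3.** *There is a method of type $(dH,\mu)$ with $\mu=2(H-\delta)(\gamma+1)-1/2$.*

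**Proof.** We take $\delta$ so small that $\mu>5/2$ and $\gamma>1+1/(H-\delta)$. Let $I=[s,s+h]$, $\ell_i=2^{-i}h$ and $r_i=\ell_i^{H-\delta}$. Decompose $V=V^0+\sum_{i\ge0}F_i$, where
$$V^0=S_{r_0^{-1}}V,\qquad F_0=S_{r_0^{-2}}V-V^0,\qquad F_i=(S_{r_i^{-2}}-S_{r_{i-1}^{-2}})V\quad(i\ge1).$$
We work on $\Omega_0$.

(i) *Linearization.* Consider the equation with driver $x/r_0$ and coefficients
$$z\mapsto V^0(y+r_0z)+\lambda r_0^{-\gamma}(V-V^0)(y+r_0z),\qquad|\lambda|\le1.$$
The driver has norm at most one on $I$, and the coefficients are bounded in $C^\gamma$. For $\lambda=r_0^\gamma$, the solution started at $0$ is $(\Phi_{s,\cdot}(y)-y)/r_0$. By (R3), Taylor's formula in $\lambda$ and variation of constants,
$$\Phi_{s,s+h}(y)=X^0_{s+h}+J_{s+h}\sum_{i\ge0}\mathcal L_I(F_i)+O(r_0^{2\gamma+1}).\tag{18}$$
Here we used that $\sum_iF_i$ converges in $C^{\gamma'}$ for $\gamma'<\gamma$. Since $H<1/2$, the remainder is $O(h^\mu)$.

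(ii) *The terms with $i\ge1$ can be omitted.* Split $I$ into $2^i$ intervals $I'=[s',s'+\ell_i]$. Then $\mathcal L_I(F_i)=\sum_{I'}J_{s'}^{-1}\mathcal L_{I'}(F_i)$, where $\mathcal L_{I'}$ is started from $X^0_{s'}$. The pair $V^0$, $r_i^{-2\gamma}F_i$ satisfies (15) with $r=r_i$. By (17) and $\mu>1$,
$$\sum_{i\ge1}\|1_{\Omega_0}\mathcal L_I(F_i)\|_p\le C_p\sum_{i\ge1}2^ir_i^{2\gamma}\ell_i^{2H-1/2}\le C_p\sum_{i\ge1}2^i\ell_i^\mu\le C_ph^\mu.$$

(iii) *The remaining terms.* Apply Lemma 8 to $F_0$, with $A=\mu$. On $\Omega_0$ we have $|B_{s,t}|\le r_0$. So we may multiply each $F_R$ by the cut-off $\psi$ of Section 5.2 and expand it in a Fourier series. As $r_0^{-1}=h^{-H+\delta}$, the frequencies $|k|>h^{-H}$ contribute less than any power of $h$ in the $C^4$-norm. Hence it suffices to store the $O(h^{-dH})$ numbers
$$\int_Ie^{ik\cdot B_{s,t}/r_0}R_t\,dx_t,\qquad k\in\mathbb Z^d,\quad|k|\le h^{-H}.$$
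Those with $k=0$ give the signature, and thus $X^0_{s+h}$ and $J_{s+h}$ up to $O(h^\mu)$. Inserting these approximations in (18) defines the method.

Finally, the exact and the computed increment are always $\prec h^{-C}$. So the complement of $\Omega_0$ does not affect the error bound. ∎

Since $2\mu>5>3+dH$, Lemma 6 applies. Letting $\delta\to0$ gives the order $(2(\gamma+1)H-1)/(1+dH)$. This completes the proof of Theorem 2. ∎

## Appendix

**Proof of Lemma 2.** Let $X_t=\Phi_{s,t}(y)$, $\beta_0=1+(\alpha_0-1)H$ and $\beta\in(1/2,\beta_0)$. For smooth $f$ with bounded derivatives put $M^f_t=\int_s^t\nabla f(X_u)\,du$. We first show that
$$\mathbf E\exp\big(c[M^f]_\beta^2\big)\le C\qquad\text{if }\|f\|_{C^{\alpha_0}}\le1.\tag{19}$$

(i) Suppose $a=0$. Let $f_t$ be the convolution of $f$ with the centered Gaussian density of variance $c_H^2t^{2H}/(2H)$. Then $\|\nabla^kf_t\|_\infty\le Ct^{(\alpha_0-k)H}$ for $k=1,2$. The Clark–Ocone formula gives
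$$M^f_{t'}-M^f_t=\int_t^{t'}\nabla f_{u-t}(\mathbf E_tX_u)\,du+c_H\int_t^{t'}\!\!\int_v^{t'}(u-v)^{H-1/2}\nabla^2f_{u-v}(\mathbf E_vX_u)\,du\,dW_v.$$
The first term is bounded by $C|t'-t|^{\beta_0}$, and the stochastic integrand by $C|t'-t|^{\beta_0-1/2}$. So the increment is sub-Gaussian with scale $|t'-t|^{\beta_0}$. The Garsia–Rodemich–Rumsey lemma yields (19).

(ii) In general write $\int_s^ta(X_u)\,du=c_H\int_s^t(t-u)^{H-1/2}\theta_u\,du$, with $\theta$ adapted. For $H\le1/2$, $\theta$ is a multiple of the fractional integral of order $1/2-H$ of $a(X)$, and so it is bounded. For $H>1/2$ it is a multiple of the fractional derivative of order $H-1/2$. Choose $H'<H$ with $\alpha_0H'>H-1/2$. Then
$$|\theta_u|\le C(u-s)^{1/2-H}+C(1+[B]_{H'})^{\alpha_0}.$$
As $\alpha_0<1$, the variable $\int_s^1|\theta_u|^2du$ has all exponential moments, uniformly. Hence the Girsanov density that makes $W+\int_s^\cdot\theta_u\,du$ a Brownian motion has bounded moments of all positive and negative orders. Under the new measure we are in case (i). The Cauchy–Schwarz inequality gives (19).

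(iii) The derivatives $J=\nabla\Phi_{s,\cdot}(y)$ and $J^{(2)}=\nabla^2\Phi_{s,\cdot}(y)$ solve the linear Young equations
$$dJ=dM^aJ,\qquad dJ^{(2)}=dM^aJ^{(2)}+dM^{\nabla a}(J,J).$$
Put $K=C\exp(C[M^a]_\beta^{1/\beta})$. The standard estimate for such equations bounds $\sup|J|+[J]_\beta$ by $K$, and $\sup|J^{(2)}|$ by $K[M^{\nabla a}]_\beta$. Since $1/\beta<2$, the lemma follows from (19). ∎

**Proof of Lemma 8.** Put
$$z=\frac{X^0-y}{r},\qquad\varphi=\frac{X^0-y-\sigma^0(y)B_{s,\cdot}}{r^2},\qquad K=J^{-1},\qquad(\bar t,\bar B)=\Big(\frac{t-s}{r^2},\frac{B_{s,t}}r\Big).$$
With $a^0,\sigma^0$ evaluated at $y+rz$ unless indicated otherwise,
$$dz=ra^0\,d\bar t+\sigma^0\,d\bar B,\qquad d\varphi=a^0\,d\bar t+r^{-1}(\sigma^0-\sigma^0(y))\,d\bar B,$$
$$dJ=(r^2\nabla a^0\,d\bar t+r\nabla\sigma^0\,d\bar B)J,\qquad dK=-K(r^2\nabla a^0\,d\bar t+r\nabla\sigma^0\,d\bar B).$$
This is a system for $\Xi=(z,\varphi,J,K)$. By (15), its coefficients and all their derivatives are uniformly bounded near the initial point.

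Let $\lambda_0=\ell^{\delta/2}$ and $w=(\bar t,\bar B)/\lambda_0$. Rescale $I$ to unit length. On $\Omega_0$, the rough path norm of $w$ is then $O(\ell^{\delta/8})$; for the time component we use $H<1/2$. For $\lambda\in[0,1]$ let $\Xi^\lambda$ solve the same system with driver $\lambda w$, and set
$$\Psi(\lambda)=\int_IK_t^\lambda\,F\big(y+\sigma^0(y)B_{s,t}+r^2\varphi_t^\lambda\big)\,dx_t.$$
Then $\Psi(\lambda_0)=\mathcal L_I(F)$.

The path $\Xi^\lambda$ stays near its initial point. Together with $w$ and finitely many $\lambda$-derivatives, it solves a system with smooth coefficients and small driver. So these paths jointly form a rough path of bounded norm. Each $\Psi^{(k)}(\lambda)$ is the integral of a one-form along this rough path. By (15), a derivative of the form in $\varphi$ costs a constant, and a derivative in $w$ costs at most $Cr^{-1}$. Hence $|\Psi^{(k)}(\lambda)|\le C_kr^{-4}$, and
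$$\Psi(\lambda_0)=\sum_{k\le M}\frac{\lambda_0^k}{k!}\Psi^{(k)}(0)+O(\lambda_0^{M+1}r^{-4}).$$
For large $M$ the remainder is $O(\ell^A)$.

At $\lambda=0$, the derivatives $\partial_\lambda^k\Xi_t^\lambda$ are linear combinations of signature coordinates of $w$, with bounded coefficients. By the shuffle identity, so are their products. Each such coordinate is a bounded multiple of the corresponding $R_t$. This proves (16), with $F_R(v)$ a linear combination, with bounded matrix coefficients, of the functions $r^{2|\beta|}(\partial^\beta F)(y+r\sigma^0(y)v)$. The bounds on $F_R$ follow from (15). Taylor's formula for $\Xi^\lambda_{s+\ell}$ gives the last assertion. ∎
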